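\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Component Words]{Component Words and the Nilfibre in Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.

Let $G$ be a classical group over $\C$, $P$ a parabolic subgroup and $\m$ the Lie algebra of its unipotent radical. The nilfibre $\mathscr N\subset\m$ is the common zero set of the non-constant semi-invariants of $P$. For $SL(n)$, Fittouhi and Joseph attached distinct irreducible components of $\mathscr N$ to their component tableaux, and Fittouhi has since shown that none is missed.

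Here the components are classified for every parabolic subgroup of every classical group. They correspond to equivalence classes of ``component words'', an explicit family of orthogonal words being counted twice. Each component is $\ov{P.\mathfrak u}$ for an explicit subalgebra $\mathfrak u$ spanned by root vectors, and its codimension is the number of letters in the word. In contrast with type $A$, the dimensions of the components of one nilfibre can differ by arbitrarily large amounts.

In type $A$ we also determine exactly which components are orbital variety closures.

\section{Introduction}\label{1}

We work over $\C$. For integers $i,j$ put $[i,j]=\{i,i+1,\dots,j\}$ and $i_+=\max(i,0)$. Statements are referred to by the number of their subsection.

\subsection{The Nilfibre}\label{1.1}

Let $P$ be a parabolic subgroup of a connected reductive group $G$, with derived group $P'$, and let $\m$ be the nilradical of its Lie algebra $\mathfrak p$. By Richardson \cite{R}, $P$ has a dense orbit in $\m$. Hence the irreducible semi-invariants, taken up to scalars, have linearly independent weights and freely generate $\C[\m]^{P'}$. Their common zero set is the nilfibre $\mathscr N$. Thus $\mathscr N$ is the intersection of the $P$-stable irreducible hypersurfaces of $\m$.

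\subsection{Type $A$}\label{1.2}

Here $P$ is given by a sequence of columns, whose heights are the sizes of the Levi blocks. Two columns of equal height are neighbouring if no column between them has that height. The irreducible semi-invariants are in bijection with the pairs of neighbouring columns \cite{BS,JM,FJ1}.

The main theorem of Fittouhi and Joseph \cite{FJ5} is an injection from component tableaux to the components of $\mathscr N$. They approached surjectivity through reverse tableaux \cite{FJ6}, and a proof is given by Fittouhi \cite{F}. The larger set formed by the complement of the dense orbit was decomposed earlier by Baur and Hille \cite{BH}.

\subsection{Other Types}\label{1.3}

The extension to other simple groups is raised in \cite[1.11]{FJ5} and again in \cite[1.1]{FJ6}. According to the latter, the generators of $\C[\m]^{P'}$ in classical type were found in the unpublished thesis of Perelman \cite{Pe}. We have not seen that thesis, so we prove what we need about the generators, without claiming it as new.

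\subsection{Component Words and Main Results}\label{1.4}

A component word is obtained by inserting positive integers, called letters, among the columns, according to two rules given in \ref{2.3}. Theorem \ref{6.1} states that in types $A,B,C,D$ the components of $\mathscr N$ correspond to the equivalence classes of component words. Each class gives one component, apart from the ``split'' classes, which give two. The codimension is the number of letters.

In type $A$ this is a second parametrisation of the set classified in \cite{FJ5,F}, with an independent proof. In the other types the codimension need not be the number of generators, and need not be constant (\ref{6.3}).

Some components are orbital variety closures and some are not \cite[1.10, 8.2]{FJ5}. Theorem \ref{7.4} separates the two cases in type $A$: a component is an orbital variety closure if and only if any two equal letters $s$ in its word have a letter $s-1$ or $s+1$ between them.

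\subsection{Method}\label{1.5}

We adjoin one tall column and carry a complete flag from it through the other columns. The successive positions of the flag define a stratification indexed by words (Sections \ref{3}, \ref{4}). The nilfibre lifts to a union of strata (Section \ref{5}), and the closure relations we need are given by subwords. The proof of this last point adapts the lifting argument of Richardson and Springer \cite{RS}. The idea of following entries until they are ``stopped'' at a column comes from \cite{FJ5}.

\subsection{Limits}\label{1.6}

The exceptional groups are not treated. Our components are saturations under $P$, whereas those of \cite{FJ5} are saturations under a Borel subgroup, and we do not construct Weierstrass sections.

\section{Columns and Words}\label{2}

\subsection{Columns}\label{2.1}

In type $A$ take $G=GL(V)$, which gives the same nilfibre as $SL(V)$, and $V=E_1\oplus\dots\oplus E_k$. In the other types $G$ is $SO(V)$ or $Sp(V)$, for a form with $\langle u,u'\rangle=\varepsilon\langle u',u\rangle$, and
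$$V=E_1\oplus\dots\oplus E_k\oplus E_{k+1}\oplus E_k^*\oplus\dots\oplus E_1^*.$$
Here $E_j,E_j^*$ are dual isotropic subspaces and $E_{k+1}$ is the orthogonal complement of their sum. Put $c_j=\dim E_j$, so that $c_1,\dots,c_k\geq1$, and put $m=c_{k+1}\geq0$.

Let $V_j$ be the sum of $E_j$ and the summands to its right, and $V_{k+2}=V_{k+1}^\perp$. Then $P$ is the stabiliser of the $V_j$, and $\m$ consists of the elements of $\operatorname{Lie}G$ which move every summand strictly to the right.

If $\varepsilon=1$ we assume $m\neq2$. This loses nothing, since a plane $E_{k+1}$ can be split into its two isotropic lines without changing $P$. The character group of $P$ then has rank $k$. Put $P^+=P\cdot O(E_{k+1})$ if $\varepsilon=1$, and $P^+=P$ otherwise.

For $j\in[1,k]$ introduce a symbol $C_j$, the \emph{column} of \emph{height} $c_j$. In type $A$, everything below which refers to $E_{k+1}$ or to a form is to be omitted.

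\subsection{Heights}\label{2.2}

In types $B,C,D$, an integer $s\geq1$ is \emph{quadratic} if $\varepsilon(m-s)>0$. It is \emph{idle} if it is not quadratic and $s-m$ is odd. If $s$ is idle, then $s\pm1$ are not. A \emph{fork} is an idle integer which is the height of at least two columns.

In type $A$ every $s$ is idle, none is quadratic, and there are no forks.

\subsection{Component Words}\label{2.3}

A \emph{word} is a string made of $C_1,\dots,C_k$, once each and in this order, and of positive integers called \emph{letters}. Write $|w|$ for the number of letters. A \emph{subword} is obtained by deleting letters.

The columns of height $s$ cut a word into \emph{$s$-cells}, the last of which is \emph{final}. An $s$-cell is \emph{occupied} if it contains the letter $s$. It is \emph{required} if it lies between two columns of height $s$, or if it is final, begins at a column, and $s$ is not idle. For a fork $s$, let $q_s$ be the cell between the last two columns of height $s$.

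\medskip
\textbf{Definition.} A word is \emph{admissible} if
\begin{itemize}
\item[(A1)] every required cell is occupied;
\item[(A2)] for every fork $s$, some letter $s$ in $q_s$ has a letter $s-1$ or $s+1$ somewhere to its right.
\end{itemize}
A \emph{component word} is an admissible word with no proper admissible subword.
\medskip

Call a word \emph{simple} if no $s$-cell contains $s$ twice and no final cell of idle height is occupied. Component words are simple. Indeed, take an admissible word. For idle $s$, keep only the first $s$ in each required $s$-cell. For other $s$, keep only the last $s$ in each required $s$-cell and the last $s$ of the word. The result is admissible and simple.

\subsection{Equivalence}\label{2.4}

Write $w\sim w'$ if one can pass from $w$ to $w'$ by exchanging adjacent symbols of the following kinds:
\begin{itemize}
\item two letters which differ by at least $2$;
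\item a letter $s$ and a column whose height is not $s$;
\item the last two symbols of the word, if both are quadratic letters.
\end{itemize}
These moves preserve the letters $s$ in each $s$-cell, and the order of an idle letter $s$ relative to a letter $s\pm1$. So they preserve simple, admissible and component words.

A word is \emph{split} if $\varepsilon=1$, $m$ is even and positive, and it is equivalent to a word ending in the letters $1,3,\dots,m-1$.

\medskip
\textbf{Example 1.} In type $A$ take the heights $(2,1,1,1,2)$. There are three classes of component words:
$$C_1\,2\,C_2\,1\,C_3\,1\,C_4C_5,\qquad C_1C_2\,1\,2\,C_3\,1\,C_4C_5,\qquad C_1C_2\,1\,C_3\,1\,2\,C_4C_5.$$
Compare the three components found in \cite[8.2]{FJ5}.

\section{A Tower of Induced Varieties}\label{3}

Put $N=\dim V+2$ and $\Gamma=GL(N)$. From now on all letters are less than $N$, as is automatic for component words. Let $B\subset\Gamma$ be the upper triangular subgroup, $\tau_r$ the transposition $(r,r+1)$ and $P_r=B\cup B\tau_rB$.

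Let $Q_c$ be the stabiliser of the span of the last $N-c$ basis vectors, $L_c$ its block diagonal Levi factor, and $W_c$ the Weyl group of $L_c$. Let $W^c$ be the set of permutations which increase on $[1,c]$ and on $[c+1,N]$. For $\sigma\in W^c$ the Schubert cell $B\sigma Q_c/Q_c$ has codimension $\ell(\sigma)$, and every non-empty reduced word of $\sigma$ ends in $c$. A letter $s$ occurs in the reduced words of $\sigma$ exactly when $\sigma$ does not preserve $[1,s]$.

Call $\sigma\in W^c$ a \emph{hook} if $\sigma[1,c]=([1,c]\setminus\{r\})\cup\{r'+1\}$ with $r\leq c\leq r'$. Its reduced words contain each letter of $[r,r']$ once, and of two consecutive integers the one further from $c$ comes first. The hooks are the non-trivial elements of $W^c$ with no repeated letter.

\subsection{Forms}\label{3.1}

Let $Y_{k+2}$ be the $L_m$-variety of non-degenerate forms $b\oplus a$ on $\C^m\oplus\C^{N-m}$, with $b$ being $\varepsilon$-symmetric and $a$ being $(-\varepsilon)$-symmetric. When speaking of $Y_{k+2}$ we replace $B,P_r$ by their intersections with $L_m$ and assume $r\neq m$. We use the following description of its $B$-orbits \cite{RS}.

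The orbits $Y_y$ are indexed by the involutions $y\in W_m$ having no fixed point in the skew block. The orbit $Y_y$ contains the forms with monomial matrix of pattern $y$. So its forms are non-degenerate on the first $s$ basis vectors exactly when $y$ preserves $[1,s]$. The open orbit belongs to the product $y_0$ of the $\tau_r$ with $r$ idle.

Put $r\circ y=\tau_ry$ if $\tau_r$ lies in the symmetric block and commutes with $y$, and $r\circ y=\tau_ry\tau_r$ otherwise. Then $P_rY_y=Y_y\cup Y_{r\circ y}$. If these two orbits differ, one has codimension one in the closure of the other. Every non-open orbit is the smaller of such a pair. Thus $y=r_1\circ\dots\circ r_l\circ y_0$ with $l=\operatorname{codim}Y_y$, and we call $r_1\cdots r_l$ a \emph{reduced word} of $y$.

For the symmetric block, Hu and Zhang \cite[Lemma 2.12, Theorem 3.1]{HZ} show that the reduced words of an involution form a single class under the braid moves and the exchange of the last two letters.

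\begin{lemma}
$(i)$. A non-idle $s\neq m$ occurs in a reduced word of $y$ if and only if $y$ does not preserve $[1,s]$.

$(ii)$. A string of distinct non-idle letters, none equal to $m$, is a reduced word. The reduced words of the same involution are exactly the strings equivalent to it.
\end{lemma}

\begin{proof}
If $s$ does not occur, then $y$ preserves $[1,s]$ because $y_0$ does. If $y'$ preserves $[1,s]$, then $s\circ y'$ does not. Degeneracy on the first $s$ vectors is a closed condition, so $Y_{s\circ y'}$ is the smaller orbit, and the degeneracy persists as further letters are applied. This proves $(i)$ and the first part of $(ii)$.

By $(i)$, any other reduced word of the same involution is a rearrangement of the string. The two blocks act independently. The letters in the skew block have the same parity, so they commute. In the symmetric block apply \cite{HZ}; no braid move of length three can occur.
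\end{proof}

\subsection{Strata and Standard Words}\label{3.2}

For $j\leq k+1$ define $Y_j=\Gamma\times^{Q_{c_j}}Y_{j+1}$, where $Q_{c_j}$ acts through $L_{c_j}$. In type $A$ start instead with $Y_{k+1}$ a point. Identify $Y_{j+1}$ with the fibre of $Y_j$ over the base point.

The \emph{strata} of $Y_j$ are the sets $B\sigma Y_v$, with $\sigma\in W^{c_j}$ and $Y_v$ a stratum of $Y_{j+1}$. The group $\sigma^{-1}B\sigma\cap Q_{c_j}$ projects onto $B\cap L_{c_j}$. Hence the strata partition $Y_j$, and $B\sigma Y_v$ is a bundle with fibre $Y_v$ over the Schubert cell of $\sigma$.

A stratum of $Y_1$ is thus a sequence $(\sigma_1,\dots,\sigma_{k+1},y)$. Choosing reduced words $w_1,\dots,w_{k+2}$ for its terms gives a \emph{standard word}
$$z=w_1C_1w_2C_2\cdots w_kC_kw_{k+1}w_{k+2}.$$
Denote the stratum by $Y_z$. It is irreducible of codimension $|z|$.

In the rest of this section we write into every word an extra column $C_{k+1}$ of height $m$, after $C_k$ and after all letters $m$. In a standard word it follows $w_{k+1}$. It commutes with the other letters, so equivalence classes and subwords are unaffected. We can then argue by descending induction on $j$, using words in the columns $C_j,C_{j+1},\dots$ for $Y_j$.

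\begin{lemma}
A simple word $w$ is equivalent to a standard word of exactly one stratum $Y_w$. All standard words of $Y_w$ are equivalent to $w$.
\end{lemma}

\begin{proof}
For $Y_{k+2}$ this is Lemma \ref{3.1}. Otherwise write $w=w'C_jw''$. The letters of $w'$ are distinct. So $w'$ is a reduced word of a permutation $\sigma\sigma'$, with $\sigma\in W^{c_j}$ and $\sigma'\in W_{c_j}$, all of whose reduced words differ by commutations. Moving the letters of $\sigma'$ across $C_j$ gives $w\sim w_\sigma C_jv$, where $w_\sigma$ is a reduced word of $\sigma$ and $v$ is simple. No move of \ref{2.4} applied to $w$ changes $\sigma$ or the class of $v$. Put $Y_w=B\sigma Y_v$ and apply induction.
\end{proof}

\subsection{Minimal Parabolics}\label{3.3}

\begin{lemma}
$(i)$. Let $z=rz'$ be a standard word beginning with a letter. Then $P_rY_z=P_rY_{z'}=Y_z\cup Y_{z'}$ and $Y_z\subset\ov{Y_{z'}}$. Each $P_r$-orbit meets $Y_z$ in at most one $B$-orbit.

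$(ii)$. Let $w$ be simple. If $w\sim rw'$, then $P_r\ov{Y_w}=\ov{Y_{w'}}$. If there is no such $w'$, then $P_r\ov{Y_w}=\ov{Y_w}$.
\end{lemma}

\begin{proof}
For $Y_{k+2}$ use \ref{3.1}. For $Y_j$ put $c=c_j$. A stratum $Y_v$ of $Y_{j+1}$ is stable under the Borel subgroup of $\Gamma$ generated by $B\cap L_c$ and the unipotent radical of $Q_c$. Hence
$$P_r\sigma Y_v=B\sigma Y_v\cup B\tau_r\sigma Y_v .$$
If $\tau_r\sigma\in W^c$, these are two strata, one in the closure of the other, and $P_r\setminus B$ sends the smaller Schubert cell into the larger. This gives $(i)$. If not, then $\tau_r\sigma=\sigma\tau_{r'}$ with $r'\neq c$, and the right-hand side is $B\sigma P_{r'}Y_v$.

For $(ii)$, note that $P_r$ takes closed $B$-stable sets to closed sets. Suppose $w\sim rw'$ and $Y_{w'}=B\sigma Y_v$. Then $r$ does not occur in $\sigma$. In the first case above $w$ is equivalent to the standard word $rw_\sigma C_jv$, and $(i)$ applies. In the second case $r'=r$ commutes with the letters of $\sigma$, so $Y_w=B\sigma Y_{rv}$ and induction applies.

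Conversely, suppose that $Y_w=B\sigma Y_v$ and that $P_r$ enlarges its closure. Either $\ell(\tau_r\sigma)<\ell(\sigma)$, and then $w\sim rw'$. Or the second case holds and, by induction, $v\sim r'v'$. As $w$ is simple, $r'$ does not occur in $\sigma$. So $r'=r$ commutes with the letters of $\sigma$, and again $w\sim rw'$.
\end{proof}

\subsection{The Subword Property}\label{3.4}

\begin{prop}
Let $z$ be standard and $w$ simple. If $z$ has a subword equivalent to $w$, then $Y_z\subset\ov{Y_w}$. Otherwise $Y_z\cap\ov{Y_w}=\emptyset$.
\end{prop}

\begin{proof}
Use induction on the number of symbols of $z$, the empty word being clear.

Let $z=C_jz'$. Then $Y_z$ lies over the open Schubert cell, above which $Y_j$ is the product of that cell and $Y_{j+1}$. The set $\ov{Y_w}$ meets this product only if $w\sim C_jw'$, and then in the product of the cell and $\ov{Y_{w'}}$. So induction applies.

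Let $z=rz'$. If $Y_z$ meets $\ov{Y_w}$, then $Y_{z'}$ meets $P_r\ov{Y_w}$. By Lemma \ref{3.3}$(ii)$ and induction, $z'$ has a subword equivalent to $w$, or to some $w'$ with $w\sim rw'$. In both cases $z$ has a subword equivalent to $w$.

Conversely, suppose it has one. If $z'$ has one too, then $Y_z\subset\ov{Y_{z'}}\subset\ov{Y_w}$. If not, then $w\sim rw'$ with $w'$ a subword of $z'$. By induction $Y_{z'}$ lies in $P_r\ov{Y_w}$ and misses $\ov{Y_w}$. So the $P_r$-orbit of any $\xi\in Y_z$ meets $\ov{Y_w}$, and does so inside $Y_z$. By Lemma \ref{3.3}$(i)$ it does so inside $B\xi$. Thus $\xi\in\ov{Y_w}$.
\end{proof}

\section{Strata and Subalgebras}\label{4}

\subsection{Carrying a Flag}\label{4.1}

Enlarge $V$ to $\hat V$ by adjoining a summand $E_0$ of dimension $N$ on the left, and $E_0^*$ on the right. Hats denote the resulting objects, and $V_j$ now refers to $\hat V$. There is a surjective homomorphism $\pi:\hat\m\to\m$.

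Put $S_j=E_0\oplus\dots\oplus E_{j-1}$, identified with $\hat V/V_j$. An element $x\in\hat\m$ is freely determined by its components $x_j:S_j\to E_j$, for $j\in[1,k+1]$, and by the $(-\varepsilon)$-symmetric form $a(u,u')=\langle u,xu'\rangle$ on $S_{k+1}$. Let $b$ be the given form on $E_{k+1}$, and put $\mathbf b=b\oplus a$ on $S_{k+2}=E_{k+1}\oplus S_{k+1}$.

Let $T_j$ be the kernel of the operator induced by $x$ on $S_j$, and put $K_j=T_j\cap\ker x_j$. Then
$$T_1=E_0,\qquad T_{j+1}=E_j\oplus K_j .$$
Let $\Omega\subset\hat\m$ be the open set on which $x_jT_j=E_j$ for all $j$ and $a$ is non-degenerate on $K_{k+1}$. On $\Omega$ every $T_j$ has dimension $N$.

One has $\pi(\Omega)=\m$. Indeed, extend an element of $\m$ so that $E_0$ maps onto $E_1\oplus\dots\oplus E_{k+1}$. The form $a$ is prescribed only on $E_1\oplus\dots\oplus E_k$. Since $\dim K_{k+1}=2(c_1+\dots+c_k)+2$, it can be made non-degenerate on $K_{k+1}$.

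Fix a complete flag $F^1$ in $E_0$. For $x\in\Omega$, let $F^{j+1}$ be the complete flag of $T_{j+1}$ formed by the spaces $x_jF^j_r$ and $E_j\oplus(F^j_r\cap K_j)$. Let $J_j$ be the set of $r$ at which $\dim x_jF^j_r$ jumps, and define $\sigma_j\in W^{c_j}$ by $\sigma_j[1,c_j]=J_j$. Let $y$ be the involution attached to $\mathbf b$ in a basis adapted to $F^{k+2}$ and to $E_{k+1}\oplus K_{k+1}$.

We call a standard word $z$ of $(\sigma_1,\dots,\sigma_{k+1},y)$ a standard word of $x$, and write $\Omega_z$ for the set of $x$ with these invariants. The construction depends only on the filtration by the $V_j$, the form and $F^1$. So $\Omega_z$ is stable under the stabiliser $\hat P^+_0$ of $F^1$ in $\hat P^+$, which contains $P^+$.

\begin{lemma}
There is a smooth surjection $\Omega\to Y_1$ under which $\Omega_z$ is the inverse image of $Y_z$. Hence $\Omega_z$ has pure codimension $|z|$, and Lemma \ref{3.2} and Proposition \ref{3.4} hold in $\Omega$.
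\end{lemma}

\begin{proof}
Fix a basis $\mathbf f_1$ adapted to $F^1$. Given a basis $\mathbf f_j$ of $T_j$, choose $g_j\in\Gamma$ so that the last $N-c_j$ vectors of $\mathbf f_jg_j$ span $K_j$. Applying $x_j$ to the first $c_j$ vectors gives a basis $\mathbf f_{j+1}$ of $T_{j+1}$. Let $\tilde\Omega$ be the space of all $(x,g_1,\dots,g_{k+1})$ so obtained. Recording the $g_j$ and the matrix of $\mathbf b$ in $\mathbf f_{k+2}$ gives a map
$$\tilde\Omega\longrightarrow\Gamma^{k+1}\times Y_{k+2}.$$
It is smooth and surjective. Indeed a point of a fibre is built by choosing successively the $x_j$, with prescribed kernel on $T_j$, and then $a$, with prescribed restriction to $K_{k+1}$. For $j=k+1$ the resulting basis of $E_{k+1}$ must also have a prescribed Gram matrix, which is a choice in a torsor under the isometry group.

Replacing $g_j$ by $g_jq$, with $q\in Q_{c_j}$, changes $\mathbf f_{j+1}$ by the Levi part of $q$. So the map descends to a smooth surjection $\Omega\to Y_1$. Finally, if $\mathbf f_j$ is adapted to $F^j$, one may take $g_j\in B\sigma_j$, and then $\mathbf f_{j+1}$ is adapted to $F^{j+1}$. This identifies the strata.
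\end{proof}

\subsection{The Subalgebra of a Word}\label{4.2}

Fix weight bases of the summands, that of $E_0$ being $\mathbf f_1$, and fix a stratum $\Omega_z$. Start with the list $\mathbf f_1$. At step $j\in[1,k+1]$, replace the current list $(e_1,\dots,e_N)$ by $(e_{\sigma_j(1)},\dots,e_{\sigma_j(N)})$. If $j\leq k$, say that the first $c_j$ entries are now \emph{stopped at} $C_j$, and replace them by the basis of $E_j$. Write $e^+$ for the vector which replaces $e$.

Let $(e_1,\dots,e_N)$ be the last list. To the two-cycles $(p,p')$ of $y$ in $[1,m]$ assign distinct hyperbolic pairs $e_p^+,e_{p'}^+$ from the basis of $E_{k+1}$. Let $E'\subset E_{k+1}$ be their orthogonal complement. Define $\hat{\mathfrak u}^z\subset\hat\m$ by the following conditions.
\begin{itemize}
\item If $e$ is stopped at $C_j$, then $xe\in\C e^++V_{j+1}$.
\item Modulo $V_{k+2}$, the vector $xe_p$ is zero if $p>m$, lies in $\C e_p^+$ if $p\leq m$ is moved by $y$, and lies in $E'$ if $p\leq m$ is fixed by $y$. (In type $A$, $xe_p=0$ for all $p$.)
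\item If $p,p'>m$ and $p'\neq y(p)$, then $a(e_p,e_{p'})=0$.
\end{itemize}
Put $\mathfrak u^z=\pi(\hat{\mathfrak u}^z)$. For a simple word $w$, define $\mathfrak u^w$ through the stratum $\Omega_w$.

\begin{lemma}
$(i)$. The spaces $\hat{\mathfrak u}^z$ and $\mathfrak u^z$ are subalgebras spanned by root vectors.

$(ii)$. A general element of $\hat{\mathfrak u}^z$ lies in $\Omega_z$, and $\Omega_z\subset\hat P_0^+.\hat{\mathfrak u}^z$.

$(iii)$. Let $w$ be simple. If $w$ is not split, then $\Omega_w$ is irreducible. If it is split, then $\Omega_w$ has two components, exchanged by $P^+\setminus P$.
\end{lemma}

\begin{proof}
$(i)$. The conditions ask that certain matrix entries vanish. Let $x,x'\in\hat{\mathfrak u}^z$. Then $xx'e\in V_{j+1}$ if $e$ is stopped at $C_j$, and $xx'e_p\in V_{k+2}$. For $p,p'>m$ we have $\langle e_p,xx'e_{p'}\rangle=-\langle xe_p,x'e_{p'}\rangle=0$, since $V_{k+2}$ is isotropic. So $[x,x']\in\hat{\mathfrak u}^z$.

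$(ii)$. For general $x\in\hat{\mathfrak u}^z$, induction on $j$ shows that the list before step $j$ is a basis of $T_j$ adapted to $F^j$, and that the position of $K_j$ is $\sigma_j$. The matrix of $\mathbf b$ is monomial of pattern $y$, apart from a general symmetric block on the fixed points in $[1,m]$. A triangular change of basis diagonalises that block. So $x\in\Omega_z$.

Conversely, let $x\in\Omega_z$. Choose an adapted basis of $T_{k+2}$ in which $\mathbf b$ is monomial. Now work backwards. Given an adapted basis of $T_{j+1}$, project its last $N-c_j$ vectors to $K_j$, and for $p\leq c_j$ lift its $p$-th vector through $x_j$ to $F^j_{\sigma_j(p)}$. After reordering by $\sigma_j^{-1}$ these form an adapted basis of $T_j$.

To an entry $e$ stopped at $C_j$ assign the corresponding basis vector of $T_j\subset S_j$. To an entry of the last list assign the corresponding basis vector of $T_{k+1}$. If $e\in E_i$, the assigned vector lies in $V_i$, and for fixed $i$ these vectors project to a basis of $E_i$. We obtain a filtered automorphism of $S_{k+1}$. Extend it contragrediently to the dual summands, and by an isometry of $E_{k+1}$ taking the $e_p^+$ to multiples of the chosen basis vectors. The result $g$ lies in $\hat P_0^+$, and $g^{-1}xg\in\hat{\mathfrak u}^z$.

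$(iii)$. The group $\hat P_0^+$ is connected unless $\varepsilon=1$ and $m>0$, when it has two components. Assume the latter. If $y$ has a fixed point in $[1,m]$, a reflection in $E'$ normalises $\hat{\mathfrak u}^w$, so $\Omega_w$ is irreducible by $(ii)$.

Suppose $y$ has no such fixed point. The form pairs the $p$-th and $y(p)$-th quotients of the flag $F^{k+2}$ in $E_{k+1}$. So the stabiliser of this flag in $O(E_{k+1})$ has determinant one, and its orbit has two connected components. As $\Omega_w$ maps onto this orbit, it has exactly two components.

It remains to count the two-cycles of $y$ in $[1,m]$. The letters of $w_{k+2}$ are distinct. By Lemma \ref{3.1}$(i)$, a letter $r<m$ creates a two-cycle exactly when no letter $r\pm1$ follows it; otherwise it acts by conjugation. No two such letters are consecutive integers. So there are $m/2$ of them exactly when they are $1,3,\dots,m-1$, that is, when $w$ is split.
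\end{proof}

\section{The Semi-Invariants}\label{5}

\subsection{Required Cells}\label{5.1}

Fix $s$ and an indeterminate $t$. A bar over an expression in $t$ denotes its value at $t=0$. Define $\phi_j:S_j[t]\to S_{j+1}[t]$ and a form $h$ on $S_{k+1}[t]$ by
$$\phi_ju=tu+x_ju,\qquad h(u,u')=b(x_{k+1}u,x_{k+1}u')+t\,a(u,u').$$
We take $h$ to be sesquilinear, $t$ acting as $-t$ in the second variable. Since $x_j$ has rank at most $c_j$, the expressions
$$\theta_j=t^{-(s-c_j)_+}\textstyle\bigwedge^s\phi_j,\qquad \beta=t^{-(s-m)_+}\bigwedge^sh$$
are polynomial in $t$ and $x$. Also $\bar\beta$ is the pull-back of $\bigwedge^s\mathbf b$ by $\bar\theta_{k+1}$.

Let $\omega$ represent an $s$-dimensional subspace $U\subset S_j$. Then $\bar\theta_j\omega=0$ if $\dim x_jU<\min(s,c_j)$, and otherwise $\bar\theta_j\omega$ represents $x_jU\oplus(U\cap\ker x_j)$. For $x\in\Omega$ this gives:

\medskip
$(*)$. If $\omega$ represents $F^j_s$, then $\bar\theta_j\omega$ is zero if $s$ occurs in $\sigma_j$, and represents $F_s^{j+1}$ otherwise.
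\medskip

When $c_j=s$, let $\eta_j$ be a volume element of $E_j=F^{j+1}_s$; then $\bar\theta_j$ has image in $\C\eta_j$. Let $\beta_j$ be the pull-back of $\beta$ by $\theta_k\cdots\theta_{j+1}$. For a required $s$-cell $\alpha$ beginning at $C_i$, define a polynomial $f_\alpha$ on $\m$ by
$$\bar\theta_j\cdots\bar\theta_{i+1}\eta_i=f_\alpha\eta_j\ \text{ if $\alpha$ ends at }C_j,\qquad f_\alpha=\bar\beta_i(\eta_i,\eta_i)\ \text{ if $\alpha$ is final}.$$
Let $D_\alpha$ be its zero set. Let $\Omega_\alpha$ be the stratum of a word whose only letter is an $s$ in $\alpha$.

\begin{lemma}
For $x\in\Omega$, $f_\alpha(x)=0$ if and only if $\alpha$ is occupied in a standard word of $x$. The $D_\alpha$ are distinct $P$-stable irreducible hypersurfaces.
\end{lemma}

\begin{proof}
The first part follows from $(*)$ and Lemma \ref{3.1}$(i)$. By Proposition \ref{3.4}, $\Omega\cap\pi^{-1}D_\alpha$ is therefore the closure of $\Omega_\alpha$ in $\Omega$. A word with one letter is not split, because $m\neq2$ when $\varepsilon=1$. Apply Lemma \ref{4.2}$(iii)$.
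\end{proof}

By the count recalled in \ref{1.2}, in type $A$ these are all the $P$-stable irreducible hypersurfaces.

\subsection{Paths}\label{5.2}

A minor of size $s$ of $(1-x)^{-1}$ is a signed sum over families of $s$ disjoint paths through basis vectors, each step being weighted by an entry of $x$ (the Lindstr\"om--Gessel--Viennot lemma \cite{GV}). A path meets each summand $E$ at most once, so a family uses at most $\min(s,\dim E)$ vertices of $E$. Call the shortfall its \emph{defect} at $E$. If $\dim E=s$ and the defect at $E$ is zero, then every path passes through $E$, and the sum factorises there.

Let $c_i=s$ and $u\in E_i$. Then $\phi_j\cdots\phi_{i+1}u$ is $t^{j-i}$ times the image of $(1-x/t)^{-1}u$ in $S_{j+1}$. Write $\tilde u$ for this image when $j=k$. Inverting a block triangular matrix with three diagonal blocks gives
$$h(\tilde u,\tilde u')=-t^2\langle u,(1+x/t)^{-1}u'\rangle\qquad(u,u'\in E_i).$$
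Take determinants and compare degrees in $x$. We find that, up to a non-zero constant, the coefficient of $t^d$ in
\begin{itemize}
\item the $\eta_j$-coordinate of $\theta_j\cdots\theta_{i+1}\eta_i$, where $c_j=s$, or
\item $\beta_i(\eta_i,\eta_i)$
\end{itemize}
is the sum over the families from $E_i$ to $E_j$, respectively to $E_i^*$, whose total defect on that range of summands is $d$.

\subsection{The Pencil}\label{5.3}

Let $\Pi^j\subset\bigwedge^sT_j$ be the plane whose non-zero vectors represent the $s$-dimensional subspaces between $F^j_{s-1}$ and $F^j_{s+1}$. For an $s$-cell $\alpha$ from $C_i$ to $C_j$, write
$$\theta_j\cdots\theta_{i+1}\eta_i=f_\alpha\eta_j+t\zeta.\eqno(1)$$

\begin{lemma}
Let $x\in\Omega$ and $f_\alpha(x)=0$. In a standard word of $x$ one of the following holds.

$(i)$. Some letter $s$ in $\alpha$ is followed within $\alpha$ by a letter $s\pm1$, and $\bar\zeta\in\C\eta_j$.

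$(ii)$. The only letter $s$ in $\alpha$ is its last symbol, and $\eta_j,\bar\zeta$ form a basis of $\Pi^{j+1}$.
\end{lemma}

\begin{proof}
Put $\omega=\bar\theta_{j-1}\cdots\bar\theta_{i+1}\eta_i$. Modulo $\eta_j$, $\bar\zeta$ is the coefficient of $t$ in $\theta_j\omega$.

If $s$ occurs in some $\sigma_l$ with $i<l<j$, then $\omega=0$. The last $s$ in $w_l$ is followed there by $s\pm1$, since it could otherwise be moved to the end, whereas $c_l\neq s$. So $(i)$ holds.

Otherwise $\omega$ represents $F_s^j$, on which $x_j$ has a kernel of dimension $d=|[1,s]\setminus J_j|\geq1$. If $d\geq2$, the coefficient of $t$ vanishes. Moreover the reduced word $w_j$ contains $s$ twice, hence contains $s\pm1$ in between. Again $(i)$ holds.

If $d=1$, then $\sigma_j$ is a hook. The coefficient of $t$ represents $x_jF^j_s\oplus(F^j_s\cap K_j)$, which lies between $F^{j+1}_{s-1}$ and $F^{j+1}_{s+1}$ and differs from $E_j$. This is $(ii)$.
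\end{proof}

\subsection{Forks}\label{5.4}

Let $s$ be a fork, let $q_s$ run from $C_i$ to $C_j$, and put $f=f_{q_s}$. One has
$$\beta(\omega',\omega)(t)=\varepsilon^s(-1)^{(s-m)_+}\beta(\omega,\omega')(-t),$$
and the sign is $-1$ because $s$ is idle. Thus $\bar\beta_j$ is alternating, and $\beta_j(\eta_j,\eta_j)=t\gamma+O(t^2)$ for some polynomial $\gamma$. By $(1)$,
$$\beta_i(\eta_i,\eta_i)=t\,f\varphi_s+O(t^2),\qquad\text{where }\ \varphi_s:=f\gamma+2\bar\beta_j(\bar\zeta,\eta_j).\eqno(2)$$

\begin{lemma}
$(i)$. The polynomial $\varphi_s$ is a semi-invariant of $P$.

$(ii)$. Let $x\in\Omega$ and $f(x)=0$. Then $\varphi_s(x)=0$ if and only if a standard word of $x$ satisfies {\rm(A2)} at $s$.
\end{lemma}

\begin{proof}
$(i)$. Consider $\bigwedge^s(1-x)^{-1}$ on the subquotient $V_i/V_i^\perp$. Its homogeneous part formed by the families of total defect one is $P$-equivariant. By \ref{5.2}, its corner entry, from $E_i$ to $E_i^*$, is a non-zero multiple of $f\varphi_s$.

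For any other entry the defect is at $E_i$ or $E_i^*$. Then there is none from $E_j$ to $E_j^*$, so the entry is divisible by $\bar\beta_j(\eta_j,\eta_j)=0$. The corner matrix unit spans a $P$-stable line. Hence $f\varphi_s$ is a semi-invariant, and so is $\varphi_s$.

$(ii)$. In case $(i)$ of Lemma \ref{5.3}, $\varphi_s(x)=0$ and (A2) holds. In case $(ii)$, $\varphi_s(x)=0$ exactly when the Gram determinant of $\bar\beta_j$ on $\Pi^{j+1}$ vanishes.

Consider the matrix of the pull-back of $h$ by $\phi_k\cdots\phi_{j+1}$, in an adapted basis of $F^{j+1}_{s+1}$. By the Desnanot--Jacobi identity, the Gram determinant of its $s$-th exterior power on $\Pi^{j+1}$ is the product of its leading minors of sizes $s-1$ and $s+1$. None of $c_{j+1},\dots,c_{k+1}$ equals $s$. So each $(r-c_l)_+$ is an affine function of $r\in[s-1,s+1]$, and the normalising powers of $t$ on the two sides agree.

Now put $t=0$. By \ref{5.1}$(*)$ and Lemma \ref{3.1}$(i)$, the normalised minor of size $s\pm1$ vanishes exactly when the letter $s\pm1$ occurs after $C_j$. In case $(ii)$ this is condition (A2).
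\end{proof}

\subsection{Non-vanishing}\label{5.5}

\begin{lemma}
Let $s$ be a fork and $\alpha\neq q_s$ a required cell. Then $\Omega_\alpha$ contains an affine line on which $\varphi_s$ is a non-constant polynomial.
\end{lemma}

\begin{proof}
Keep the notation of \ref{5.4} and take $x\in\Omega_\alpha$. No letter $s$ follows $C_i$, so $f(x)\neq0$ and
$$\theta_k\cdots\theta_{i+1}\eta_i=u_1\wedge\dots\wedge u_s,\qquad u_p\in S_{k+1}[[t]],$$
where the $\bar u_p$ form a basis of $F_s^{k+1}$. We may assume $\bar u_p\in K_{k+1}$ for $p>m$.

The word has only one letter, so $\mathbf b$ is non-degenerate on $F^{k+2}_{s-1}$ or on $F^{k+2}_{s+1}$. Its radical on $F_s^{k+2}$ is therefore a line, in the skew block. Arrange that $\xi=\bar u_s$ corresponds to this line.

Let $M$ be the matrix $(h(u_p,u_{p'}))$ with the rows $p>m$ divided by $t$. Then $\det M=\beta_i(\eta_i,\eta_i)$. At $t=0$ the last column of $M$ is zero and the leading block of size $s-1$ is invertible. Adding to $u_s$ multiples of the other $tu_p$, we may assume $h(u_p,u_s)=0$ for $p<s$.

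Now replace $a$ by $a+\mu\delta$, where $\mu\in\C$ and $\delta$ is a $(-\varepsilon)$-symmetric form vanishing on $K_{k+1}\times K_{k+1}$. If $\varepsilon=1$, require $\delta$ to vanish on $T_{k+1}\times T_{k+1}$. This changes neither the stratum, nor $f$, nor the $u_p$, nor $\bar M$. The last row and column of $M$ remain divisible by $t$. By $(2)$, it suffices to choose $\delta$ so that the coefficient of $t$ in $M_{ss}$ varies with $\mu$.

If $\varepsilon=-1$, then $s<m$ and that coefficient changes by $\mu\delta(\xi,\xi)$. Since $\xi\notin K_{k+1}$, we can make this non-zero.

If $\varepsilon=1$, write $u_s=\xi+t\xi'+\cdots$. The coefficient changes by $2\mu\delta(\xi',\xi)$. By \ref{5.2}, $(t-x)u_s$ lies in $E_i((t))$, when computed in $S_{k+1}$. Hence $\xi-x\xi'\in E_i$. But $0\neq\xi\in F_s^{k+1}\subset E_j\oplus\dots\oplus E_k$. So $x\xi'\neq0$, that is $\xi'\notin T_{k+1}$, and we can make $\delta(\xi',\xi)\neq0$.
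\end{proof}

\subsection{All the Hypersurfaces}\label{5.6}

\begin{prop}
The $P$-stable irreducible hypersurfaces of $\m$ are the $D_\alpha$, for $\alpha$ required, and the zero sets of the $\varphi_s$, for $s$ a fork.
\end{prop}

\begin{proof}
We may exclude type $A$. Let $q_s$ begin at $C_i$. Then $\varphi_s$ depends only on the action of $x$ on $V_i/V_i^\perp$. Grade the polynomials on this block by the centre of $GL(E_i)$, so that the variables have degree $0$, $1$ or $2$. Then $f\varphi_s$ has degree $2s$ and $f$ has degree $s$, so $\varphi_s$ has degree $s$. Its factors are semi-invariants of $GL(E_i)$, so their degrees are non-negative multiples of $s$. Hence exactly one irreducible factor $\psi_s$ involves $E_i$, and it occurs once.

The $\psi_s$ are distinct, because the leftmost summands which they involve are distinct. By Lemma \ref{5.4}$(ii)$, $\varphi_s$ has no zero on $\Omega_{q_s}$. Together with Lemma \ref{5.5}, this shows that no $\psi_s$ defines a $D_\alpha$.

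We have thus found $k-k'$ hypersurfaces, where $k'$ is the number of idle heights carried by exactly one column. By \ref{1.1} there are at most $k$. So the list is complete if $k'=0$. In general, adjoin on the left one more column of each of these $k'$ heights. An irreducible semi-invariant pulls back to an irreducible semi-invariant of the larger nilradical, not involving the new columns. All the new members of the larger list do involve them. So the list is always complete.

Any other irreducible factor of $\varphi_s$ is therefore some $\psi_{s'}$, with $q_{s'}$ beginning to the right of $C_i$. By descending induction on $i$ it is proportional to $\varphi_{s'}$. By Lemma \ref{5.5} it then has a zero on $\Omega_{q_s}$, where $\varphi_s$ has none. Hence $\varphi_s$ is irreducible.
\end{proof}

\section{Components}\label{6}

\subsection{The Classification}\label{6.1}

For a component word $w$ put $\mathscr C_w=\ov{P^+.\mathfrak u^w}$.

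\begin{thm}
Let $P$ be any parabolic subgroup of a classical group, presented as in \ref{2.1}, and let $w$ be a component word.

$(i)$. The variety $\mathscr C_w$ depends only on the class of $w$ and has pure codimension $|w|$ in $\m$.

$(ii)$. If $w$ is not split, $\mathscr C_w=\ov{P.\mathfrak u^w}$ is an irreducible component of $\mathscr N$. If $w$ is split, $\mathscr C_w$ is the union of two irreducible components of $\mathscr N$, namely $\ov{P.\mathfrak u^w}$ and its image under $P^+\setminus P$.

$(iii)$. Every irreducible component of $\mathscr N$ arises in this way from exactly one class of component words.
\end{thm}

\begin{proof}
Put $\hat{\mathscr N}=\Omega\cap\pi^{-1}\mathscr N$. The map $\pi$ is linear and the open set $\Omega$ meets all its fibres. So the components of $\hat{\mathscr N}$ correspond to those of $\mathscr N$, with the same codimensions.

By Proposition \ref{5.6} and Lemmas \ref{5.1} and \ref{5.4}, $\hat{\mathscr N}$ is the union of the $\Omega_z$ with $z$ standard and admissible. In particular it contains $\Omega_w$ for each component word $w$. Every admissible word has a component subword. So Proposition \ref{3.4} gives
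$$\hat{\mathscr N}=\bigcup_w\ov{\Omega_w},$$
the union being over component words and the closures being taken in $\Omega$.

Suppose that $\Omega_w$ meets $\ov{\Omega_{w'}}$, where $w,w'$ are component words and $w$ is standard. By Proposition \ref{3.4}, $w$ has a subword equivalent to $w'$. This subword is admissible, so it equals $w$. Hence the irreducible components of the $\ov{\Omega_w}$, with $w$ running over the classes, are pairwise distinct and are exactly the components of $\hat{\mathscr N}$.

Their codimension is given by Lemma \ref{4.1} and their number by Lemma \ref{4.2}$(iii)$. Finally $\ov{\pi(\Omega_w)}=\mathscr C_w$ by Lemma \ref{4.2}$(ii)$.
\end{proof}

\subsection{Dimension}\label{6.2}

Call a fork $s$ \emph{isolated} if no column has height $s\pm1$. Divide the isolated forks into maximal progressions of common difference $2$, of lengths $l_1,l_2,\dots$.

\begin{cor}
The codimension of $\mathscr N$ is the number of required cells plus $\sum_i\lceil l_i/2\rceil$.
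\end{cor}

\begin{proof}
We seek a shortest admissible word. Each required cell needs a letter. If the letters of the final cells are placed at the end, then (A2) holds at every fork which is not isolated. An isolated fork $s$ needs a further letter $s\pm1$. One such letter, placed at the end, serves at most the two forks next to it.
\end{proof}

\subsection{Examples}\label{6.3}

\

\textbf{Example 2.} In type $A$ a component word has one letter for each pair of neighbouring columns. Its class records only the relative order of letters which differ by $1$. So $\mathscr N$ is irreducible exactly when no required $s$-cell overlaps a required $(s+1)$-cell. The heights $(2,1,2,1,2,1)$ and $(3,2,1,1,1,2,3)$ give five and six classes, the numbers of component tableaux in \cite[4.8, 8.3]{FJ5}.

\medskip
\textbf{Example 3.} In $SO(11)$ take the heights $(1,2,2)$ and $m=1$. Then $2$ is a fork. There are two classes, $C_1C_2\,2\,C_3\,1$ and $C_1C_2\,1\,2\,C_3\,3$. So $\mathscr N$ has one component of codimension $2$ and one of codimension $3$.

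\medskip
\textbf{Example 4.} In $SO(4l^2)$ take $m=0$ and the heights $(1,1,3,3,\dots,2l-1,2l-1)$. There are $l$ forks. Group them, in order, into singletons and consecutive pairs. Use the letters $s,s+1$ for a singleton $s$, and the letters $s,s+2,s+1$ for a pair $s,s+2$. Concatenating gives a component word. Thus $\mathscr N$ has components of every codimension from $l+\lceil l/2\rceil$ to $2l$.

\medskip
\textbf{Example 5.} In $SO(12)$ take the heights $(1,3)$ and $m=4$. The only class is $C_1C_2\,1\,3$, which is split. To see the two components directly, note that at a general point the image of $E_2$ in $E_3$ is a degenerate hyperplane. It contains one isotropic plane of each family, and the image of $E_1$ lies in one of the two.

\medskip
\textbf{Example 6.} In type $C$ take $m=0$ and the heights $(1,2,\dots,k)$. Each of the letters $1,\dots,k$ occurs once and can be moved past $C_k$. A class is determined by the set of letters in $[2,k-1]$ which precede both their neighbours. This can be any subset with no two consecutive elements. So the number of components is the Fibonacci number $1,1,2,3,5,\dots$ for $k=1,2,3,4,5,\dots$.

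\section{Components as Orbital Varieties}\label{7}

In this section $G=GL(V)$ and $w$ is a component word. Let $\mathfrak n\supset\m$ be the nilradical of a Borel subalgebra of $\mathfrak p$. For a nilpotent orbit $\mathscr O$, the components of $\mathscr O\cap\mathfrak n$ are its orbital varieties. They have dimension $\frac12\dim\mathscr O$ \cite{S} and are Lagrangian \cite{J}.

\subsection{The Conormal Space}\label{7.1}

\begin{lemma}
The differentials $df_\alpha$ span the conormal space of $\mathscr C_w$ at a general point.
\end{lemma}

\begin{proof}
Their number is the codimension, so it suffices to show that they are independent at one point of $\Omega_w$. Use the smooth surjection $\tilde\Omega\to\Gamma^k$ of \ref{4.1}. In the bases $\mathbf f_j,\mathbf f_{j+1}$, the map $\bar\theta_j$ is $\bigwedge^sg_j^{-1}$ followed by the projection onto those basis vectors $e_I$ with $|I\cap[1,c_j]|=\min(s,c_j)$. So, up to a unit, $f_\alpha$ is the diagonal entry at $e_{[1,s]}$ of a product of such maps.

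To the letter $s$ of a cell $\alpha$ attach the matrix $\tau_s+\nu_\alpha E_{ss}$, with $\nu_\alpha$ a parameter and $E_{ss}$ a matrix unit. Let $g_j^{-1}$ be the product of these matrices over $w_j$, in reverse order. For $\nu=0$ this gives a point over $Y_w$. The projections, and the matrices of letters other than $s$, preserve both $\C e_{[1,s]}$ and its coordinate complement. Hence the entry corresponding to $f_\alpha$ is $\pm\nu_\alpha$.
\end{proof}

\subsection{Brackets}\label{7.2}

Let $Z\subset\m$ be closed, irreducible and $P$-stable, and let $x\in Z$ be general. Then $Z$ is isotropic in $G.x$ near $x$. It is an orbital variety closure exactly when it is also coisotropic. This means that $\tr(x[\xi,\xi'])=0$ for all $\xi,\xi'$ orthogonal to $T_xZ$ under the trace form. The condition holds automatically for $\xi\in\mathfrak p=\m^\perp$, because $[\mathfrak p,x]\subset T_xZ$.

Let $\xi_\alpha$ be the gradient of $f_\alpha$ at $x$, taken in the opposite nilradical, and put
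$$\{\alpha,\alpha'\}=\tr(x[\xi_\alpha,\xi_{\alpha'}]).$$
By Lemma \ref{7.1}, $\mathscr C_w$ is an orbital variety closure if and only if all these brackets vanish on it.

\begin{lemma}
If the required cells $\alpha,\alpha'$ have no bounding column in common, then $\{\alpha,\alpha'\}$ vanishes on $D_\alpha\cap D_{\alpha'}$.
\end{lemma}

\begin{proof}
If they have the same height, their gradients lie in disjoint diagonal blocks and commute. Suppose their heights differ.

Let $\lambda$ be the Jordan type of $x\in\m$, and put $d_s=\sum_j\min(s,c_j)-(\lambda_1+\dots+\lambda_s)$. The usual formula for the dimension of a nilpotent orbit becomes
$$\dim G.x=2\dim\m-2\sum_sd_s .$$
For $s\leq\dim V$, the Jordan form shows that $\bigwedge^s(1-tx)^{-1}$ has degree $\lambda_1+\dots+\lambda_s-s$ in $t$. By \ref{5.2}, $d_s\geq0$. Moreover the terms of defect zero are divisible by $f_\alpha$ for each required $s$-cell $\alpha$. So $d_s\geq1$ on $D_\alpha$.

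A component $Z$ of $D_\alpha\cap D_{\alpha'}$ has codimension two, so $\dim G.x\leq2\dim Z$ for $x\in Z$. Thus $Z$ is an orbital variety closure. Both gradients are orthogonal to its tangent spaces, so the bracket vanishes on $Z$.
\end{proof}

\subsection{Successive Cells}\label{7.3}

Let $\alpha,\alpha'$ be $s$-cells, from $C_i$ to $C_j$ and from $C_j$ to $C_l$.

\begin{lemma}
Let $x\in\Omega_w$. Then $\{\alpha,\alpha'\}$ vanishes at $\pi(x)$ if and only if a letter $s\pm1$ lies in $w$ between the letters $s$ of $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
The condition on $w$ is invariant under equivalence, so assume $w$ standard. Consider the sum over families of paths from $E_i$ to $E_l$ with total defect one. The terms whose defect is not at $E_j$ sum to a combination of $f_\alpha$ and $f_{\alpha'}$, which vanishes at $x$. In the other terms one path jumps over $E_j$, from $u$ to $u'$ say, and one vertex $e\in E_j$ is unused. Rerouting that path through $e$ gives a family of defect zero. So the sum equals
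$$\pm\sum_{u,e,u'}x_{u'u}\,\frac{\partial f_\alpha}{\partial x_{eu}}\,\frac{\partial f_{\alpha'}}{\partial x_{u'e}}=\pm\{\alpha,\alpha'\}.$$
By \ref{5.2} and $(1)$, the bracket therefore vanishes exactly when $\Theta=\bar\theta_l\cdots\bar\theta_{j+1}$ kills $\bar\zeta$. Note that $\Theta\eta_j=0$. This settles case $(i)$ of Lemma \ref{5.3}. In case $(ii)$ we must decide whether $\Theta$ kills $\Pi^{j+1}$.

For each $p$, choose a basis of $T_p$ adapted to $F^p$ such that $K_p$ is spanned by the vectors with indices outside $J_p$. Then $\bar\theta_pe_I$ is non-zero exactly when one of $I,J_p$ contains the other, and it is then $\pm e_{\sigma_p^{-1}I}$ in the induced basis of $T_{p+1}$. The plane $\Pi^p$ is spanned by $e_{[1,s]}$ and $e_{I'}$, where $I'=[1,s-1]\cup\{s+1\}$.

Let $p>j$ be least such that $\sigma_p$ contains one of $s-1,s,s+1$. The preceding maps carry $\Pi^{j+1}$ isomorphically onto $\Pi^p$, and $\eta_j$ to a multiple of $e_{[1,s]}$. So only the image of $e_{I'}$ matters.

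Now $\sigma_p$ is a hook, with letters $[r,r']$ say, and $J_p=([1,c_p]\setminus\{r\})\cup\{r'+1\}$. Hence $\bar\theta_pe_{I'}\neq0$ in exactly the following cases:
$$c_p>s\text{ and }r=s;\qquad c_p<s\text{ and }r'=s;\qquad c_p=r=r'=s.$$
These are the cases in which $s$ comes first in $w_p$ among $s-1,s,s+1$. In them $\sigma_p^{-1}I'=[1,s]$. As $\alpha'$ contains no further letter $s$, \ref{5.1}$(*)$ shows that the remaining maps do not kill this vector. Thus $\Theta$ kills $\Pi^{j+1}$ exactly when a letter $s\pm1$ comes after $C_j$ and before the letter $s$ of $\alpha'$.
\end{proof}

\subsection{The Criterion}\label{7.4}

\begin{thm}
In type $A$, the component $\mathscr C_w$ is an orbital variety closure if and only if any two equal letters $s$ of $w$ have a letter $s-1$ or $s+1$ between them.
\end{thm}

\begin{proof}
It is enough to consider successive occurrences of $s$, and these lie in successive $s$-cells. Combine the bracket criterion of \ref{7.2} with Lemmas \ref{7.2} and \ref{7.3}.
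\end{proof}

In Example 1 the letters read $211$, $121$ and $112$. Only the middle component is an orbital variety closure, in agreement with \cite[8.2]{FJ5}.

\section{Index of Notation and Notions}\label{8}

\noindent
\ref{2.1}. $E_j,\ V_j,\ c_j,\ m,\ \varepsilon,\ P^+,\ C_j$.\\
\ref{2.2}. Quadratic, idle, fork.\\
\ref{2.3}. Cells, $q_s$; admissible, simple and component words.\\
\ref{2.4}. Equivalence, split words.\\
\ref{3}. $N,\ \Gamma,\ B,\ P_r,\ \tau_r,\ Q_c,\ W^c$, hooks.\\
\ref{3.2}. $Y_j,\ Y_z$, standard words.\\
\ref{4.1}. $S_j,\ T_j,\ K_j,\ F^j,\ J_j,\ \sigma_j,\ \mathbf b,\ \Omega_z$.\\
\ref{4.2}. $\mathfrak u^w$.\\
\ref{5.1}--\ref{5.4}. $\theta_j,\ \beta_j,\ \eta_j,\ f_\alpha,\ D_\alpha$, defect, $\Pi^j,\ \varphi_s$.\\
\ref{6.1}. $\mathscr C_w$.

\end{document}
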